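\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F_{J,L,\varepsilon}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title{One-dimensional minimizers of a diffuse interface attractive/repulsive model down to the thin film exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the diffuse interface generalized antiferromagnetic model with repulsive kernel $(\|\zeta\|_1+1)^{-p}$ in dimension $d$. For $p\ge d+2$, Daneri and Runa proved that its minimizers are one-dimensional and periodic in a range of parameters independent of the volume. We prove this in every dimension for all $p\ge d+1$, including the thin film exponent, and for an interval of exponents below $d+1$. We also show that the optimal period and profile are unique. The result does not extend to all integrable kernels: if $d\geq2$ and $p$ is close to $d$, a staircase pattern has less energy than every one-dimensional function.
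\end{abstract}

\section{Introduction}

Let $d\ge1$, $p>d$ and $J,L,\eps>0$. For $[0,L)^d$-periodic $u\in W^{1,2}_{\rm loc}(\R^d;[0,1])$ we study
\begin{equation}\label{F}
\F(u)=J\fint\Big[3\eps\|\nabla u\|_1^2+\frac3\eps W(u)\Big]dx-\int_{\R^d}\fint|u(x+\zeta)-u(x)|^2K(\zeta)\,dx\,d\zeta .
\end{equation}
Here $\fint$ is the average over $[0,L)^d$, $W(v)=v^2(1-v)^2$ and $K(\zeta)=(\|\zeta\|_1+1)^{-p}$. Put $J_c=\int|\zeta_1|K$, which is infinite when $p\le d+1$. Let $C^*_{J,\eps}\le0$ be the infimum of \eqref{F} over all $L$ and all functions of one coordinate. The known result in the large volume limit is the following.

\begin{theorem}[{\cite[Theorem 1.2]{DR21}}]\label{old}
Let $p\ge d+2$. If $\tau=J_c-J>0$ and $\eps$ are small and $2h^*$ is an optimal one-dimensional period, then for every $L\in2h^*\mathbb N$ the minimizers of \eqref{F} are one-dimensional and $2h^*$-periodic.
\end{theorem}

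In \cite{DR21} this is stated after a rescaling, which does not affect the conclusion. Our main result covers the whole range $p>d+1$ in which $J_c$ is finite, and goes past it.

\begin{theorem}\label{main}
Let $d\ge1$. There is $\delta>0$ such that for every $p>d+1-\delta$ there are $\bar J<J_c$ and $\bar\eps>0$ for which the following holds whenever $J>\bar J$ and $\eps<\bar\eps$.
\begin{enumerate}
\item[(i)] $\F(u)\ge C^*_{J,\eps}$ for every $L>0$ and every $u$.
\item[(ii)] If $C^*_{J,\eps}<0$, there are $h^*>0$ and a $2h^*$-periodic function $g^*$ such that equality holds in {\rm(i)} if and only if $L\in2h^*\mathbb N$ and $u(x)=g^*(x_i+x_0)$ for some $i$ and $x_0\in\R$. The function $g^*$ is nondecreasing from $0$ to $1$ on $[-h^*/2,h^*/2]$, and $g^*(h^*-x)=g^*(x)=1-g^*(-x)$.
\end{enumerate}
\end{theorem}

The hypothesis $C^*_{J,\eps}<0$ only excludes the case in which the constants $0$ and $1$ are minimizers. It always holds if $p\le d+1$. If $p>d+1$ it holds exactly for $J$ below a threshold $J_c(\eps)$, which tends to $J_c$ as $\eps\to0$.

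One might expect Theorem \ref{main} to hold for every $p>d$. This is false.

\begin{theorem}\label{counter}
Let $d\ge2$. There is $\delta'>0$ such that for every $p\in(d,d+\delta')$ there is $k\in\mathbb N$ with the following property. If $J$ is large, $\eps$ is small, $2h^*$ is the optimal one-dimensional period and $L\in2kh^*\mathbb N$, then $\min\F<C^*_{J,\eps}$. In particular no minimizer is a function of one coordinate.
\end{theorem}

We do not locate the transition between $d+\delta'$ and $d+1-\delta$. For $L\notin2h^*\mathbb N$ we obtain the lower bound but do not describe the minimizers.

\subsection{Scientific context}

In one dimension, periodic minimizers of functionals like \eqref{F} were obtained by reflection positivity in \cite{GLL}. In higher dimension, exact stripes were found on the lattice for $p>2d$ in \cite{GS}. For the sharp interface version of \eqref{F} they were found for $p\ge d+2$ in \cite{DR19}, following \cite{GR}, and slightly below $d+2$ in \cite{Ker}. The isotropic sharp interface model is treated for $p\ge d+3$ in \cite{DR24}. For diffuse interfaces, Theorem \ref{old} was first proved in \cite{DKR} with thresholds depending on $L$. The exponent $p=d+1$ is listed as open in \cite{DR21}.

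Those proofs use that, near $J_c$, a corner costs much more than a stripe gains (see also \cite{GLL11}). For $p<d+2$ the two amounts are comparable and constants matter. Our proof has three ingredients.

\begin{itemize}
\item We split the interaction into a finite range part and a Fourier multiplier that vanishes on stripes, in the spirit of \cite{CE}. The finite range kernel is a superposition of the one-dimensional Yukawa comparison kernels of Reggiani \cite{Reg1}, who proved minimality of lamellae for isotropic sharp interface Ohta--Kawasaki and Yukawa energies \cite{Reg1,Reg2}.
\item We bound the finite range part exactly for $\eps>0$ by treating each \emph{pair} of level sets separately. The gradient term is shared among the directions as in \cite{DKR}.
\item For the kernel $K$ the multiplier takes negative values. We correct it by applying $n^2\ge|n|$, $n\in\mathbb Z$, to the mixed differences in the cross interaction term of \cite{GR,DKR}. This is the pentagonal inequality for cuts \cite{DL}.
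\end{itemize}

\section{Notation and preliminaries}

Put $s=p-d$ and $q=\pi/2$. For a function $f$ on $\R^d$ let $Q[f]=\sum_\xi f(\xi)|\hat w(\xi)|^2$, where $\hat w(\xi)$ are the Fourier coefficients of $w=u-\frac12$, normalized so that $Q[1]=\fint w^2$. We set
\[
R_t(c)=\frac{t^2}{t^2+c^2},\qquad \RR_t(\xi)=\prod_iR_t(\xi_i),\qquad S(\xi)=\sum_{i<j}\min(\xi_i^2,1)\min(\xi_j^2,1).
\]
The symbols $\iint$ and $\iiint$ denote integration over $\{0<y<z<1\}$ and over $\{0<y<v<z<1\}$. We shall use the elementary inequality
\begin{equation}\label{omega}
\int_y^z6v(1-v)\,dv\ge(z-y)^2\big(3-2(z-y)\big).
\end{equation}

A \emph{profile} of half period $h$ is a function $g\in W^{1,2}_{\rm loc}(\R;[0,1])$ that is nondecreasing on $[-h/2,h/2]$ and satisfies $g(h-x)=g(x)=1-g(-x)$. Let $e^*=e^*(J,\eps)$ be the infimum of the energy of $g(x_1)$ over all profiles and all $h$. It is finite, concave and nondecreasing in $J$. We shall see that $e^*=C^*_{J,\eps}$.

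Repeating a fixed transition at distances $h\to\infty$ shows that $e^*\le0$. It also shows that $e^*<0$ if $s\le1$, or if $J<J_c$ and $\eps$ is small depending on $J$. On the other hand, \eqref{omega} gives for every profile
\begin{equation}\label{apriori}
h\,\mathcal F_{J,2h,\eps}(g)\ge(\operatorname{osc}g)^2\Big(J-\int\min(h,|\zeta_1|)K\Big).
\end{equation}

Assume from now on that $e^*<0$. By \eqref{apriori}, the half periods of a minimizing sequence stay in a compact subset of $(0,\infty)$. Hence there is an optimal profile $g^*$, with half period $h^*$. Its range is $[0,1]$: otherwise, enlarging $g^*-\frac12$ by a factor would decrease both $W$ and the quadratic part of the energy, which is negative. Moreover \eqref{apriori} shows that $h^*$ is as large as we wish if $J>\bar J$ for a suitable $\bar J<J_c$.

We measure lengths in units of $\ell=h^*/2$, so that $g^*$ has half period $2$. Since $K(\zeta)=\Gamma(p)^{-1}\int_0^\infty t^{p-1}e^{-t}e^{-t\|\zeta\|_1}dt$, the functional becomes a positive multiple of
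\begin{equation}
\E(u)=\fint\big[A\|\nabla u\|_1^2+BW(u)\big]-Q[m],\qquad m=\int_0^\infty(1-\RR_t)\,d\nu,\quad d\nu=t^{s-1}e^{-t/\ell}dt .
\end{equation}
Here $A=3\gamma\alpha$, $B=3\gamma/\alpha$, $\alpha=\eps/\ell$ and $\gamma=2^{-d-1}\Gamma(p)J\ell^{s-1}$. Let $e=\E(g^*)$.

Below, $o(1)$ refers to $\ell\to\infty$ and $\eps\to0$, uniformly in $L$ and $u$. The constants $c_0>0$ and those in $\lesssim$ depend only on $d$ and $p$. Sections \ref{sec:dec} and \ref{sec:lem} are valid for every $s>0$.

\section{Decomposition of the functional}\label{sec:dec}

Define
\begin{gather*}
\phi_t(c)=R_t(c)\cos^2c\,\sech^2t,\qquad \lambda_t(c)=\tanh^2t-R_t(c)+\phi_t(c),\\
\Lambda_t(\xi)=\sum_i\lambda_t(\xi_i)+\RR_t(\xi)-\tanh^2t .
\end{gather*}
Let $\phi,\lambda,\Lambda$ be their integrals with respect to $\nu$, and let $E=\int\sech^2t\,d\nu$. On the coordinate axes $\Lambda=\phi\ge0$, and $\phi$ vanishes at the odd multiples of $q$. Since $R_t$ is the Fourier transform of $\frac t2e^{-t|r|}$, one finds as in \cite{Reg1} that
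\[
\lambda(c)=2\int_0^2(1-\cos cr)k(r)\,dr,\qquad k(r)=\int\frac{t\sinh(t(2-r)_+)}{4\cosh^2t}\,d\nu .
\]
We have $m=\sum_i\lambda(\xi_i)+E-\Lambda$ and $Q[1]=\frac14-\fint u(1-u)$. With $\Pi=-e-E/4$ this gives
\begin{equation}\label{dec}
\begin{split}
\E(u)-e={}&\fint\big[A\|\nabla u\|_1^2+BW(u)+Eu(1-u)+\Pi\big]\\
&-\sum_i\int_0^2k(r)\fint|u(x+re_i)-u(x)|^2dx\,dr+Q[\Lambda].
\end{split}
\end{equation}

Let $\kappa(r)=\int_r^\infty(r'-r)k(r')\,dr'$. This function is convex, strictly convex and decreasing on $[0,2]$, and vanishes for $r\ge2$. On $[0,2]$,
\begin{equation}\label{asym}
k(r)=\tfrac12\Gamma(s+1)(r+1/\ell)^{-s-1}+O(1),\qquad|\kappa'(r)|=\tfrac12\Gamma(s)(r+1/\ell)^{-s}+O(1).
\end{equation}
Thus $\kappa(0)$ is of order $1$, $\log\ell$ or $\ell^{s-1}$ according as $s<1$, $s=1$ or $s>1$. By \eqref{apriori}, $\gamma\lesssim\kappa(0)$.

For $0<y<z<1$ put $j_{yz}(v)=1_{v>y}+1_{v\ge z}$ if $y+z>1$, and $j_{yz}(v)=1_{v\le y}+1_{v<z}$ if $y+z<1$. Define
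\begin{gather*}
l_{yz}=|\{y<g^*<z\}\cap[-1,1]|,\qquad r_{yz}=\int_{-1}^1j_{yz}(g^*)\,dx,\\
\Omega(v)=\iint2|\kappa'(l_{yz})|1_{y<v<z},\qquad V(v)=\iint2|\kappa'(r_{yz})|j_{yz}(v),\\
P(v)=BW(v)+Ev(1-v)+\Pi-V(v).
\end{gather*}
If $x_y,x_z\in[-1,1]$ are the points where $g^*$ equals $y$ and $z$, then $l_{yz}=x_z-x_y$ and $r_{yz}=2-|x_y+x_z|$. Let $w_*=|\{0<g^*<1\}\cap[-1,1]|$ be the width of the transition.

\begin{lemma}\label{profile}
One has $A(g^{*\prime})^2=P(g^*)+\Omega(g^*)$ a.e., and $0\le V\le V(0)=V(1)=\Pi=o(1)$. Moreover
\begin{equation}\label{thin}
w_*\le\int_0^1\sqrt{A/P}\,dv=o(1),\qquad\kappa(w_*)=(1-o(1))\kappa(0).
\end{equation}
Finally, for $0<l\le w_*$ and $r>0$,
\begin{equation}\label{support}
\kappa(r)\le\kappa(l)+|\kappa'(l)|\,(l^2/r-l).
\end{equation}
This inequality is strict for $r\ne l$, and the gap is at least $c_0$ for $r\ge1/4$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $g$ be a profile with half period $h$ close to $2$. Then $Q[\Lambda]=Q[\phi]=O((h-2)^2)$, since $\phi(c)\lesssim c^{-2}\cos^2c$. For $v\le v'$ we have
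\begin{equation}\label{layer}
(v'-v)^2=2\iint1_{v\le y}1_{v'\ge z}.
\end{equation}
Hence, up to $O((h-2)^2)$, the identity \eqref{dec} reads
\begin{multline*}
h(\E(g)-e)=\int_{-h/2}^{h/2}\big[Ag'^2+BW(g)+Eg(1-g)+\Pi\big]\\
-2\iint\Big[\kappa\Big(\int_{-h/2}^{h/2}1_{y<g<z}\Big)-\kappa\Big(\int_{-h/2}^{h/2}j_{yz}(g)\Big)\Big].
\end{multline*}
The left side is nonnegative and vanishes at $g^*$. Stretching the variable by $dx\mapsto(1+\epsilon\psi(x))dx$, with $\psi$ even and bounded, gives the equation for $g^*$. Inserting short intervals on which $g=0$ and $g=1$ gives $\Pi\ge V(1)$. By symmetry, $V(v)$ is the integral of $2|\kappa'(r_{yz})|(j_{yz}(v)+j_{yz}(1-v))$ over $\{y+z>1\}$. The last factor is at most $2$, with equality at $v=0,1$. Thus $V\le V(1)$ and $P\ge BW+Ev(1-v)$.

\textbf{Step 2.} It follows that $l_{yz}=\int_y^z\sqrt{A/(P+\Omega)}$ and
\[
w_*\le\int_0^1\sqrt{A/P}\lesssim\alpha\log(2+B)\lesssim\frac{\eps\log(\ell/\eps)}\ell .
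\]
In particular $g^*=1$ on an interval, where the equation gives $\Pi=V(1)$. This is $o(1)$ because $r_{yz}\ge2-w_*$.

If $s>1$ we need $\ell w_*=o(1)$. Suppose that $y\le1/4$ and $l_{y,1/2}\le1/\ell$. Then $\Omega(v)\gtrsim\ell^s(v-y)$ on $(y,1/2)$ by \eqref{asym}, and so
\[
l_{y,1/2}\lesssim\alpha\log(2+B\ell^{-s})\lesssim\ell^{-1}\eps\log(1/\eps).
\]
Since $l_{1/4,1/2}\lesssim\alpha$, this bound propagates by continuity down to $y=0$.

In all cases \eqref{asym} now yields \eqref{thin}, and also $rk(r)\le\frac32|\kappa'(r)|$ on $(0,4w_*]$.

\textbf{Step 3.} The last inequality says that $r^{3/2}|\kappa'(r)|$ is nondecreasing on $(0,4l]$. Hence the derivative of the gap in \eqref{support} has the sign of $r-l$ there. It also gives $\kappa(l)-\kappa(4l)\ge l|\kappa'(l)|$, so for $r\ge4l$ the gap exceeds $\kappa(4l)-\kappa(r)$.
\end{proof}

Put $G=\sqrt A\|\nabla u\|_1$ and $b(v)=2\sqrt{AP(v)}$. Let $\theta_i=|\partial_iu|/\|\nabla u\|_1$, with $\theta_i=0$ where $\nabla u=0$. The first integrand in \eqref{dec} equals
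\begin{equation}\label{local}
\sum_i\Big[b(u)|\partial_iu|+\theta_i\big(G-\sqrt{P(u)}\big)_+^2\Big]+\big(\sqrt{P(u)}-G\big)_+^2+V(u).
\end{equation}

\section{Preliminary lemmas}\label{sec:lem}

Let $g\in W^{1,2}_{\rm loc}$ be the restriction of $u$ to a line parallel to $e_i$. All counts and integrals on the line are taken over one period. A \emph{crossing} of $(y,z)$ is a component $I$ of $\{y<g<z\}$ with $g=y$ at one endpoint and $g=z$ at the other. Let $n(y,z)$ be the number of crossings and let $n(v)=\#\{g=v\}$.

Suppose that $y+z>1$; for $y+z<1$ we use the same definitions with $1-g$ in place of $g$. Let $x_I$ be the endpoint of $I$ where $g=y$. Let $I^+$ be the set of points within distance $2$ of $x_I$ that lie either in $I$, or in $\{g\ge z\}$ and in the same component of $\{g>y\}$ as $I$. Then
\begin{equation}\label{mult}
\sum_I1_{I^+}\le j_{yz}(g)\le2 .
\end{equation}
We call $I$ \emph{good} if $|I|\le1/4$, $|I^+|\ge3/2$, and $\{g\le y\}$ fills at least half of the interval of length $1/2$ adjacent to $I$ at $x_I$. Let $n^\circ(y,z)$ be the number of good crossings. By \eqref{mult}, a unit interval meets a bounded number of them.

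By \eqref{layer}, the line contributes $-2\iint N_{yz}$ to the finite range term in \eqref{dec}, where
\[
N_{yz}=\int_{\{g\ge z\}\cap[0,L)}\int_{\{g\le y\}}k(|x-x'|)\,dx'dx .
\]

\begin{lemma}\label{pair}
There are numbers $c_{yz}=2\kappa(0)(1+o(1))$, uniformly in $y,z$ and independent of $u$, such that
\begin{multline*}
2|\kappa'(l_{yz})|\int_{\{y<g<z\}}\frac{\theta_i(G-\sqrt{P(g)})_+^2}{\Omega(g)}-2N_{yz}\\
\ge-c_{yz}n(y,z)-2|\kappa'(r_{yz})|\sum_I|I^+|+c_0\,(n-n^\circ)(y,z).
\end{multline*}
Equality holds for $u=g^*(x_i)$. If equality holds and $n=n^\circ$, then $|I|=l_{yz}$ and $|I^+|=r_{yz}$ for every crossing.
\end{lemma}

\begin{proof}
Let $y+z>1$ and write $l=l_{yz}$. We may assume that there is a crossing. If $g(x)\ge z$, the component of $\{g>y\}$ containing $x$ begins and ends with crossings $I,I'$, and
\begin{equation}\label{outer}
\int_{\{g\le y\}}k(|x-x'|)\,dx'\le|\kappa'(|x-x_I|)|+|\kappa'(|x-x_{I'}|)| .
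\end{equation}
Since $|\kappa'|$ is nonincreasing, integration in $x$ gives $N_{yz}\le\sum_I[\kappa(|I|)-\kappa(|I^+|)]$.

For $\varsigma>0$ let $\mu_\varsigma=2(\sqrt{P+\varsigma^2\Omega}-\sqrt P)/\Omega$. Young's inequality gives $(G-\sqrt P)_+^2/\Omega\ge\mu_\varsigma G-\varsigma^2$. Convexity in $\varsigma$ gives $\mu_\varsigma\ge\mu_1+2(\varsigma-1)/\sqrt{P+\Omega}$. We take $\varsigma=l/|I|$ and use $\theta_iG=\sqrt A|g'|$ and $\theta_i\le1$. This yields
\[
\int_I\frac{\theta_i(G-\sqrt P)_+^2}\Omega\ge\sqrt A\int_y^z\mu_\varsigma\,dv-\varsigma^2|I|\ge d_{yz}+\frac{l^2}{|I|}-l,
\]
where $d_{yz}=\sqrt A\int_y^z\mu_1\,dv-l\in[0,l]$. Now apply \eqref{support} with $r=|I|$, and bound $\kappa(|I^+|)$ from below by the tangent of $\kappa$ at $r_{yz}$. We obtain the inequality without its last term, with
\[
c_{yz}=2\kappa(l)-2|\kappa'(l)|d_{yz}-2\kappa(r_{yz})-2r_{yz}|\kappa'(r_{yz})| .
\]
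The asymptotics of $c_{yz}$ follow from \eqref{thin} and $l|\kappa'(l)|\le\kappa(0)-\kappa(l)$.

Each crossing that is not good produces a fixed gain. If $|I|>1/4$, the gain is in \eqref{support}. If $|I^+|<3/2$, it is in the tangent inequality. Otherwise $I^+\cap\{g\ge z\}$ has length at least $1/2$ within distance $5/4$ of $x_I$, and integrating \eqref{outer} we gain $k(7/4)/8$.

Every step is an equality for $g^*$. The last claim follows from strictness in \eqref{support} and in the tangent inequality, since $r_{yz}<2$.
\end{proof}

\begin{lemma}\label{levels}
One has $\gamma=\kappa(0)(1+o(1))$. Moreover, on almost every line,
\[
\int_0^1b(v)n(v)\,dv-\iint c_{yz}n(y,z)\ge c_0\iiint\big(n(v)-n(y,z)\big).
\]
\end{lemma}

\begin{proof}
For $u=g^*(x_1)$ we have $\E(u)=e$, $Q[\Lambda]=0$ and $G\ge\sqrt{P(u)}$. There is also equality in Lemma \ref{pair} and in the first part of \eqref{mult}. Hence \eqref{dec} and \eqref{local} give
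\begin{equation}\label{balance}
\int_0^1b=\iint c_{yz}.
\end{equation}
Since $0\le b(v)-6\gamma v(1-v)\lesssim\sqrt{\gamma\alpha}$, the first claim follows. Consequently $c_{yz}=2\gamma+o(\gamma)$ and $b=6\gamma v(1-v)+o(\gamma)$.

Let $H\subset(0,1)$ be an interval of length $\rho$, and put $o_H=\int_H6v(1-v)\,dv$. We claim that
\begin{equation}\label{triangle}
\int_Hb-\iint c_{yz}1_{y,z\in H}\ge c_0(o_H-\rho^3).
\end{equation}
If $\rho\le0.9$, then $o_H\ge1.2\rho^2$ by \eqref{omega}, so the left side is at least $\gamma o_H/10$. If $\rho\ge0.9$, then by \eqref{balance} it is at least
\[
\gamma\big[1-\rho^2-3(1-\rho)^2-o(1)(1-\rho)\big]\ge\gamma(1-\rho),
\]
while $o_H-\rho^3\le3(1-\rho)$. This proves \eqref{triangle}. Note that $(o_H-\rho^3)/6$ is the measure of the triples $y<v<z$ with $v\in H$ and $\{y,z\}\not\subset H$.

For $N\in\mathbb N$, let $U_N$ be the union of the intervals $(y,z)$ with $n(y,z)\ge N$. Then $n(v)\ge N$ on $U_N$. Apply \eqref{triangle} to the components of $U_N$. Levels $v\notin U_N$ with $n(v)\ge N$ give an additional $b(v)\gtrsim v(1-v)$. Pairs in one component with $n(y,z)<N$ give an additional $c_{yz}\gtrsim1$. Thus
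\[
\int b\,1_{n(v)\ge N}-\iint c_{yz}1_{n(y,z)\ge N}\ge c_0\iiint1_{n(v)\ge N>n(y,z)} .
\]
It remains to sum over $N$.
\end{proof}

We collect the nonnegative remainders in
\[
\D=\fint\big(\sqrt{P(u)}-G\big)_+^2+\frac1{L^d}\sum_i\int\Big[\iint(n-n^\circ)(y,z)+\iiint\big(n(v)-n^\circ(y,z)\big)\Big]dx_i^\perp .
\]

\begin{lemma}\label{lower}
One has $\E(u)-e\ge c_0\D+Q[\Lambda]-o(1)Q[S]$.
\end{lemma}

\begin{proof}
Let $O_{yz}\subset[0,L)^d$ be the set of points that lie in sets $I^+$ for two different directions. By \eqref{mult}, the sum of $1_{I^+}$ over all crossings and directions is at most $j_{yz}(u)+2d\,1_{O_{yz}}$. We combine \eqref{dec}, \eqref{local}, the definitions of $\Omega$ and $V$, the coarea formula, and Lemmas \ref{pair} and \ref{levels}. Since $\kappa'(r_{yz})=o(1)$, we get
\[
\E(u)-e\ge c_0\D+Q[\Lambda]-o(1)L^{-d}\iint|O_{yz}| .
\]
It remains to show that $L^{-d}\iint|O_{yz}|\lesssim\D+Q[S]$.

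Call $x$ \emph{$i$-active} if each of $\{u\le1/5\}$ and $\{u\ge4/5\}$ has length at least $1/4$ in $x+[-5,5]e_i$. Let $v=(y+z)/2$, $y'<v/5$ and $1-z'<(1-v)/5$. Each good crossing of $(y',z')$ contains a point of $\{g=v\}$, and all points of the line within distance $2$ of that point are active. If $I$ is a good crossing of $(y,z)$, then $I^+$ lies within distance $2$ of a point of $\{g=v\}$. Hence the inactive part of $\bigcup I^+$ has length at most
\[
2(n-n^\circ)(y,z)+4\big(n(v)-n^\circ(y',z')\big).
\]
We average over $y',z'$ and integrate over $y,z$ and over the lines. The density of $v$ is at most $4v(1-v)$, so the result is $\lesssim L^d\D$.

Finally, let $x$ be active in two directions $i\ne j$, say with $u(x)\ge1/2$. Then
\[
u(x)-u(x+re_i)-u(x+r'e_j)+u(x+re_i+r'e_j)\ge1/10
\]
on a set of $(r,r')\in[-5,5]^2$ of measure at least $1/16$. By Parseval's identity, such points have measure $\lesssim L^dQ[S]$.
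\end{proof}

If $u$ depends on one coordinate, then $Q[S]=0$ and $Q[\Lambda]\ge0$. So Lemma \ref{lower} already gives $e^*=C^*_{J,\eps}$ in our regime, for every $s>0$.

To go further we need some notation in Fourier space. Let $r=|\xi|$ and $\varrho=r^2$, and let $\sigma_k$ be the elementary symmetric polynomials of $\xi_1^2,\dots,\xi_d^2$. Let $a=\max_i|\xi_i|$, and let $\sum'$ omit one index at which the maximum is attained. From now on
\[
b^2=\sum\nolimits'\xi_j^2,\qquad c^2=b^{-2}\sum\nolimits'\xi_j^4\le b^2,\qquad x^2=\frac{b^2+c^2}2,\qquad\text{so that}\quad\sigma_2=b^2(\varrho-x^2),
\]
with $c=0$ if $b=0$. Define
\begin{gather*}
C_t=\sum_i(1-R_t(\xi_i))-(1-\RR_t)=\sum_i(1-R_t(\xi_i))\Big(1-\prod_{j<i}R_t(\xi_j)\Big),\\
T_t=\frac{15\pi}{64t^2}\Big(\sigma_2+\frac{15}{32}\sigma_3\Big)\exp\Big(-\frac{15\varrho}{32}-\frac{3\varrho}{8t^2}\Big),\qquad T'=0.1573\,\frac{\sigma_2\,e^{-\varrho/4}}{1+49c^2}.
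\end{gather*}

\begin{lemma}\label{penta}
Fix $\epsilon>0$. Then $Q[C_t-e^{-\epsilon\varrho}T_t]$, uniformly in $t>0$, and $Q[C_3-e^{-\epsilon\varrho}T']$ are bounded from below by $-o(1)(\D+Q[S])$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $f$ be smooth and periodic, and let $\bar f$ be its supremum in modulus over cubes of side $2$. We claim that
\begin{equation}\label{nearint}
\fint\min(|f|,u,1-u)^2\le o(1)\Big(\D+\fint\bar f^2\Big).
\end{equation}
Where $G\le\sqrt P/2$, the integrand is at most $4W\le16(\sqrt P-G)^2/B$. Elsewhere $1\le2\sqrt{A/P}\sum_i|\partial_iu|$. On a line we therefore have to estimate
\[
\int_0^1\sqrt{A/P(v)}\sum_{\{g=v\}}\min(|f|,v,1-v)^2\,dv .
\]
For $y<v<z$, select one point of $\{g=v\}$ in each good crossing. The selected points have bounded local density, so the sum is $\lesssim\int\bar f^2+W(v)(n(v)-n^\circ(y,z))$. We average over $y$ and $z$. The claim then follows from \eqref{thin} and $W\sqrt{A/P}\le\alpha v(1-v)$.

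\textbf{Step 2.} For $\zeta,\zeta'\in\R^d$ put $\Delta_{\zeta,\zeta'}u=\sum_{\iota,\iota'=\pm1}\iota\iota'\,u(\cdot+\iota\zeta+\iota'\zeta')$. Let $\tilde u$ be the Gaussian mollification of $u$ with multiplier $e^{-\epsilon\varrho}$. Set $F=\Delta_{\zeta,\zeta'}u$ and $f=\frac12\Delta_{Y,Y'}\tilde u$, so that $|f|\le1$. Pointwise,
\[
Ff-F^2\le|f|\min\big(|f|,\dist(F,\mathbb Z)\big),
\]
and $\dist(F,\mathbb Z)$ is at most a sum of four translates of $\min(u,1-u)$. If $Y\parallel e_i$ and $Y'\perp e_i$, the Sobolev inequality gives $\fint\bar f^2\le C(\epsilon)|Y|^2|Y'|^2Q[S]$. Write $\Sigma=\sin(\xi\cdot\zeta)\sin(\xi\cdot\zeta')$. By \eqref{nearint} and the Cauchy--Schwarz inequality,
\begin{equation}\label{five}
Q\big[4\Sigma^2-2e^{-\epsilon\varrho}\,\Sigma\sin(\xi\cdot Y)\sin(\xi\cdot Y')\big]\ge-o(1)(1+|Y|^2|Y'|^2)(\D+Q[S]).
\end{equation}

\textbf{Step 3.} Let $X_0,\dots,X_d$ be standard exponential and $Z_1,\dots,Z_d$ standard Gaussian variables, all independent. Take
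\[
\zeta=\frac{\sqrt{2X_i}Z_i}{2t}e_i,\qquad\zeta'=\sum_{j<i}\frac{\sqrt{2X_j}Z_j}{2t}e_j .
\]
Then $\sum_i\mathbb E[4\Sigma^2]=C_t$. For vectors $v,v'$ one has
\[
\mathbb E[\sin(Z\cdot v)\sin(Z\cdot v')]=e^{-(|v|^2+|v'|^2)/2}\sinh(v\cdot v').
\]
We use $\sinh\ge{\rm id}$ on $[0,\infty)$ and integrate in $X$. For sums over any set of indices, with $\varrho'=\sum\xi_j^2$, this gives
\begin{equation}\label{gauss}
\mathbb E\Big[\sin\Big(\sum\frac{\sqrt{2X_j}Z_j\xi_j}{2t}\Big)\sin\Big(\rho\sum Z_j\xi_j\Big)\Big]\ge\sqrt{\frac\pi2}\,\frac{\rho\varrho'}{2t}\exp\Big(-\frac{\rho^2\varrho'}2-\frac{3\varrho'}{8t^2}\Big).
\end{equation}

First take $Y=\rho Z_ie_i$ and $Y'=\rho\sum_{j<i}Z_je_j$ with $\rho^2=15/16$. We sum \eqref{five} over $i$ and average over all orderings of the coordinates. The term $\xi_i^2\xi_j^2$ is not damped by the coordinates that come after both $i$ and $j$, and each other coordinate does so with probability $1/3$. This gives $T_t$.

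Next take $t=3$, $Y=7X_0\operatorname{sgn}(Z_i)e_i$, and $Y'$ as before with $\rho^2=5/12$. The factor involving $\xi_i$ has expectation $7\xi_i^2/[6(1+\xi_i^2/36)(1+49\xi_i^2)]$. Averaging over the orderings we obtain at least
\[
\frac7{36}\sqrt{\frac{5\pi}{24}}\,e^{-\varrho/4}\sum\nolimits'\xi_j^2\,\frac{\varrho-\xi_j^2}{1+49\xi_j^2}.
\]
By Jensen's inequality this is at least $T'$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The theorem reduces to the following pointwise inequality.

\begin{proposition}\label{symbol}
There is $\delta>0$ with the following property. For every $s>1-\delta$ there are $\epsilon>0$, $m_0\ge0$ and a finite positive measure $\mathfrak r$ such that, for $\ell$ large and all $\xi\in\R^d$,
\[
\Lambda\ge c_0S+\int(C_t-e^{-\epsilon\varrho}T_t)\,d\mathfrak r+m_0(C_3-e^{-\epsilon\varrho}T').
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e^*<0$. Proposition \ref{symbol} and Lemmas \ref{lower} and \ref{penta} give
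\[
\E(u)-e\ge c_0(\D+Q[S]),
\]
which proves (i) in this case.

Suppose that $\E(u)=e$. From $Q[S]=0$ we get $u=\sum_ig_i(x_i)$. From $\D=0$ we get $n(v)=n(y,z)=n^\circ(y,z)$ a.e. on almost every line, so each nonconstant $g_i$ has oscillation $1$. Hence $u=g(x_i)$ for one $i$. The function $g$ is nonconstant because $e<0$.

Now $O_{yz}=\emptyset$ and $Q[\Lambda]\ge0$, so equality holds in Lemma \ref{pair} for almost every pair. As $(y,z)\to(0,1)$, the crossings exhaust the total variation of $g$. Thus $g$ consists of monotone transitions between $0$ and $1$, separated by intervals on which it is constant. Since $|I|=l_{yz}$, the transitions are those of $g^*$. Since $|I^+|=r_{yz}$, the intervals between them have the same length as for $g^*$. This proves (ii).

Finally, let $J_c(\eps)=\sup\{J:e^*<0\}$, and choose $\bar\eps$ so small that $J_c(\eps)>\bar J$. If $J\ge J_c(\eps)$, then $\F\ge e^*(J',\eps)$ for all $J'\in(\bar J,J_c(\eps))$. The right side tends to $0$ as $J'\uparrow J_c(\eps)$, which completes (i).
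\end{proof}

The rest of this section proves Proposition \ref{symbol}. The decimals that appear come from the explicit functions and one-dimensional integrals indicated, and all tables are rounded down.

Put $D_t=R_t(a)-\RR_t$. Then
\begin{equation}\label{largest}
\Lambda_t=\phi_t(a)+\sum\nolimits'\lambda_t(\xi_j)-D_t,\qquad0\le D_t\le\frac{b^2R_t(a)}{t^2+x^2},\qquad D_t\le\frac{2t^2}\varrho C_t .
\end{equation}
To prove the two bounds, let $\sigma_k'$ be the symmetric polynomials with $a^2$ omitted, and let $\Pi'=\sum_k\sigma'_kt^{-2k}$. Newton's inequalities $\sigma_1'\sigma_{k+1}'\le\sigma_2'\sigma_k'$ give $(\Pi'-1)(\sigma_1't^2-\sigma_2')\le\sigma_1'^2$, which is the first bound. For the second, note that $D_t=\RR_t(\Pi'-1)$, that $C_t=\RR_t\sum_{k\ge1}k\sigma_{k+1}t^{-2k-2}$, and that $\varrho\sigma_k'\le(k+1)\sigma_{k+1}$.

The main case is $s=1$, $\ell=\infty$, that is $d\nu=dt$.

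\begin{lemma}\label{one}
If $d\nu=dt$, then $\displaystyle\Sigma_1:=\Lambda+\int_2^\infty(T_t-C_t)\,dt+0.9\,(T'-C_3)\ge c_0S$.
\end{lemma}

\begin{proof}
We may assume $b>0$.

\textbf{Step 1: explicit formulas.} Here $E=1$, $\lambda(r)=qr-1+\phi(r)$ and $\phi(r)=M(r)\cos^2r$, where
\[
M(r)=\int_0^\infty R_t(r)\sech^2t\,dt=1-r\int_0^\infty\frac{qv\,e^{-rv}}{\sinh qv}\,dv=1-\frac r\pi\sum_{n\ge0}\Big(n+\frac12+\frac r\pi\Big)^{-2}.
\]
By Jensen's inequality, $M(r)\ge0.82/(r^2+3.5)$. Integration by parts shows that $M$ is the Laplace transform of a positive measure, hence log-convex. Also $M(q)=1-\pi^2/12$ and $M'(q)=(\zeta(3)-\zeta(2))/\pi$.

Expanding, $\lambda(r)=\sum_{n\ge1}(-1)^{n-1}\lambda^{(n)}r^{2n}$ with
\[
\lambda^{(1)}=0.70511\ldots,\qquad\lambda^{(2)}=0.05179\ldots,\qquad\lambda^{(3)}=0.00315\ldots
\]
Since $k\ge0$ is supported in $[0,2]$, we have $0\le\lambda^{(n+1)}\le4\lambda^{(n)}/((2n+1)(2n+2))$. Truncating an alternating series gives
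\begin{equation}\label{K}
\sum_i\lambda(\xi_i)-\lambda(r)\ge(0.1035-0.0095\varrho)\,\sigma_2\qquad(\varrho\le5).
\end{equation}
Jensen's inequality and the bound $C_t\le\sum_{i<j}(1-R_t(\xi_i))(1-R_t(\xi_j))$ give
\begin{equation}\label{TC}
\int_2^\infty T_t\,dt\ge e^{-1-\varrho/2}\Big(\sigma_2+\frac{15}{32}\sigma_3\Big),\qquad C_t\le\frac{\sigma_2+3\sigma_3/t^2}{t^2(t^2+\varrho)} .
\end{equation}

\textbf{Step 2: radial and angular bounds for $\varrho\le5$.} In the upper bound that \eqref{TC} gives for $\int_2^\infty C_t\,dt+0.9C_3$, the coefficient of $\sigma_3$ is at most $0.0225$, and at most $0.0137$ if $\varrho\ge4$. It is therefore smaller than $\frac{15}{32}e^{-1-\varrho/2}$. Hence $\Sigma_1\ge\Lambda+N$, where
\begin{equation}\label{N}
N=\big(e^{-1-\varrho/2}-\mathsf l\big)\sigma_2+0.9T',\qquad\mathsf l=\frac1\varrho\Big(\frac12-\frac{\arctan(r/2)}r\Big)+\frac{0.1}{9+\varrho}.
\end{equation}
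We shall prove that $\Lambda+N\ge c_0\sigma_2$.

Write $m=qr(1+\e�ta)$, $Y=\sigma_2/\varrho^2\in[0,\frac12]$, $\hat b=b/r$ and $\hat c=c/r$. By \eqref{K},
\begin{equation}\label{core}
\frac{\Lambda+N}{qr}\ge U_0+Y\Big[U_1+\frac{0.09\,r^3e^{-\varrho/4}}{1+49\varrho\hat c^2}\Big]-\eta,
\end{equation}
where
\[
U_0(r)=\frac{\phi(r)}{qr},\qquad U_1(r)=\frac{r^3}q\big(0.1035-0.0095\varrho+e^{-1-\varrho/2}-\mathsf l\big)\ge0 .
\]

By log-convexity of $M(r)/r$, we have $\sqrt{U_0(q-v)}\ge0.268\,e^{0.715v}\sin v$. The right side is convex on $[0,1.1]$. Its tangents at $v=0.21$ and $v=0.5$ give, for $r\ge1/2$,
\begin{equation}\label{U0}
\sqrt{U_0}\ge0.35\,z,\quad\text{where }z:=(1.545-r)_+,\qquad\text{and}\qquad\sqrt{U_0}\ge0.46\,(1.46-r).
\end{equation}
For $r\le1/2$ we have $U_0\ge0.19$ by monotonicity.

The function $r^3\mathsf l$ is convex on $[0,\sqrt5]$. The exponential and polynomial parts of $U_1$ have second derivatives at most $0.45$ and $0.28$. Thus $U_1''\le0.8$, and between two nodes $r_0<r_1$ the function $U_1$ exceeds its chord minus $0.4(r-r_0)(r_1-r)$. Its values are
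\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccccc}
r&0.5&0.7&0.8&0.9&1&1.1&1.17&1.3&1.4&1.545&1.7&2&\sqrt5\\\hline
10^4U_1&298&736&1030&1363&1723&2098&2361&2833&3166&3579&3901&4113&3863
\end{array}
\]
It follows that
\begin{equation}\label{U1}
\begin{gathered}
U_1\ge0.36r-0.19\ \text{ on }[0,1.17],\qquad U_1\ge\bar U:=0.357-0.325z\ \text{ on }[1.17,\sqrt5],\\
U_1\ge0.38\ \text{ on }[2,\sqrt5].
\end{gathered}
\end{equation}

We need two bounds for $\eta$. Integrating the first bound in \eqref{largest} gives $m/q\le a+b^2/(a+x)$. After squaring,
\begin{equation}\label{eta1}
\eta+\frac{\eta^2}2\le\frac Y{2v^2},\qquad v=\sqrt{1-\hat b^2}+\sqrt{(\hat b^2+\hat c^2)/2}.
\end{equation}
Next write $\RR_t=e^{-\varrho/t^2}\prod_i(1+\epsilon_i)$. The $\epsilon_i$ are nonnegative, so $\RR_t\ge e^{-\varrho/t^2}(1+\sum_i\epsilon_i)$. Integrating in $t$ gives $1+\eta\le2/\sqrt\pi-\sum_if(\xi_i^2/\varrho)$, where, with $X$ standard exponential,
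\[
f(y)=\frac2{\sqrt\pi}\Big(1-\mathbb E\sqrt{1+y(X-1)}\Big)=\frac{y^2}{\sqrt\pi}\,\mathbb E\frac{(X-1)^2}{(1+\sqrt{1+y(X-1)})^2}.
\]
The function $f(y)/y^2$ is convex. To five decimals, its values at $0.5$, $0.6$, $0.7$ are $0.11259$, $0.11180$, $0.11224$. So it exceeds $0.1109$ on $(0,1]$, and
\begin{equation}\label{eta2}
\eta\le0.0175+0.222\,Y .
\end{equation}

\textbf{Step 3: conclusion for $\varrho\le5$.} It suffices to show that the right side of \eqref{core} is at least $c_0Y$.

\emph{Case $r\le1.17$.} By \eqref{U0} and \eqref{U1}, $U_0\ge0.0177$ and $U_0+U_1/2\ge0.129$. Compare with \eqref{eta2} at $Y=0$ and $Y=1/2$.

\emph{Case $r\ge1.17$, $\hat b^2\ge1/4$.} Here $Y\ge3/16$ and $z\le0.375$. The quantity $(0.35z)^2+Y\bar U$ is at least $0.0593$ at $Y=3/16$, and at least $0.134$ at $Y=1/2$. Again \eqref{eta2} suffices.

\emph{Case $r\ge1.17$, $\hat b^2\le1/4$.} We claim that the bracket in \eqref{core} is at least $\varkappa\bar U$, where
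\[
\varkappa=1+\frac{0.43}{1+114\hat c^2}.
\]
Put $H=0.09re^{-r^2/4}$. On $[1.17,1.545]$ we have $H\ge0.0747\ge0.43\,\bar U/r^2$. As $Hr^2$ increases, $Hr^2\ge0.43\,\bar U$ throughout. For $r\le2$ we also have $H\ge0.066\ge\frac{49}{114}\cdot0.43\,\bar U$, which gives the claim. For $r\ge2$ we have $H\ge0.87\cdot0.066$. The resulting loss is at most $0.02$, and it is covered by $U_1\ge0.38$.

Minimizing in $z$, we get
\[
U_0+\varkappa Y\bar U\ge\bar\eta:=\varkappa Y(0.357-0.216\varkappa Y).
\]
Since $Y\le\hat b^2\le1/4$, we have $\bar\eta+\bar\eta^2/2\ge\varkappa Y(0.357-0.18\varkappa\hat b^2)$. By \eqref{eta1} it is enough to prove that
\[
\frac1{2v^2}+0.18\varkappa^2\hat b^2<0.357\varkappa\qquad\text{for }0\le\hat c^2\le\hat b^2\le1/4 .
\]
The left side is convex in $\hat b^2$, so we check the two endpoints.

At $\hat b^2=1/4$, convexity in $\hat c^2$ gives $1/(2v^2)\le0.3362-0.27\hat c^2$. Also $0.357\varkappa-0.045\varkappa^2\ge0.312+0.106/(1+114\hat c^2)$. This suffices, because $0.27\hat c^2+0.106/(1+114\hat c^2)\ge0.029$ by the arithmetic--geometric mean inequality.

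At $\hat b=\hat c$ we have $\varkappa^2\hat c^2\le\hat c^2+0.0092$, so it suffices that
\[
\frac1{2(\hat c+\sqrt{1-\hat c^2})^2}+0.18\hat c^2<0.3553+\frac{0.1535}{1+114\hat c^2}.
\]
The left side is convex. At $\hat c=0,\ 0.13,\ 0.25,\ 0.5$ it is at most $0.5,\ 0.4006,\ 0.3482,\ 0.313$. On the three intervals between these points, the right side is at least $0.5088-0.82\hat c$, $0.4393-0.286\hat c$ and $0.3553$, respectively. Comparing at the endpoints ends Step 3.

\textbf{Step 4: $\varrho\ge5$ and $b^2\le2$.} Put
\[
\Psi(y)=\int_0^2\frac{y\,dt}{t^2+y}=\sqrt y\arctan\frac2{\sqrt y},\qquad\mu(y)=\Psi(y)-1+\phi(\sqrt y)=\lambda(\sqrt y)-\int_2^\infty\frac{y\,dt}{t^2+y}.
\]
Then
\begin{equation}\label{rest}
\Lambda-\int_2^\infty C_t\,dt=\sum_i\mu(\xi_i^2)-1+\int_0^2\RR_t\,dt=\phi(a)+\sum\nolimits'\mu(\xi_j^2)-\int_0^2D_t\,dt .
\end{equation}
For $y\le2$, the series for $\lambda$ and Jensen's inequality give
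\begin{equation}\label{mu}
\frac{\mu(y)}y\ge0.2051-0.0518y+0.0027y^2+\frac y{24+3.6y}\ge0.205-0.015y .
\end{equation}
Moreover $0.9C_3\le0.1a^2b^2/(9+a^2)+b^2(b^2-c^2)/180$. We use \eqref{largest} with $x^2\ge b^2/2$, and \eqref{TC} with $\sigma_2\ge a^2b^2$. This gives
\[
\frac{\Sigma_1}{b^2}\ge\frac{\phi(a)}{b^2}+0.205-0.015b^2+a^2e^{-1-(a^2+b^2)/2}-\frac{0.1a^2}{9+a^2}-\frac{\Psi(a^2)-\Psi(b^2/2)}{a^2-b^2/2}.
\]
Consider a cell $a^2\in[A_0,A_1]$, $b^2\in[B_0,B_1]$, with $A_0\ge3$. The last quotient decreases in both variables, so we evaluate it at $a^2=\max(A_0,5-B_1)$, $b^2=B_0$. We replace $\phi(a)$ by a number $\phi_0\le0.82\min\cos^2a/(A_1+3.5)$. All the remaining terms are smallest at $(A_1,B_1)$. In units of $10^{-3}$, the resulting lower bounds are
\[
\begin{array}{c|c|ccccc}
a^2&\phi_0&b^2\in[0,\frac14]&[\frac14,\frac12]&[\frac12,1]&[1,\frac32]&[\frac32,2]\\\hline
{[3,4)}&0&-&-&-&25&5\\
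{[4,5]}&16&22&57&19&28&29\\
{[5,6]}&32&59&73&44&46&44\\
{[6,9]}&38&56&50&23&28&29\\
{[9,16]}&17&10&25&18&25&28\\
{[16,25]}&0&11&38&40&45&45\\
{[25,\infty)}&0&25&40&39&40&38
\end{array}
\]
The cells marked with a dash do not meet $\{\varrho\ge5\}$.

\textbf{Step 5: $\varrho\ge5$ and $b^2\ge2$.} Let $\tilde\mu(y)=\mu(y)-0.9y/(9+y)$. By \eqref{mu}, $\tilde\mu(y)\ge0.093y$ on $[0,2]$. For all $y$,
\[
\tilde\mu(y)\ge\mu_0(y):=\Psi(y)-1-\frac{0.9y}{9+y}\ge0.1+\frac{8.1}{9+y}-\frac8{3y}.
\]
Jensen's inequality gives $\Psi''(y)\le-\frac{16}3(y+2.4)^{-3}$, so $\mu_0$ is concave on $[2,12.25]$. Also $\mu_0(2)>0.187$ and $\mu_0(12.25)>0.29$. Define $\mu_1(y)=0.093y$ on $[0,2]$ and $\mu_1(y)=\min(0.093y,\mu_0(y))$ on $[2,12.25]$. This is a concave minorant of $\tilde\mu$. We also see that $\tilde\mu\ge0.186$ on $[2,40]$ and $\tilde\mu\ge0.1$ on $[40,\infty)$.

Suppose that $a^2\ge12.25$. By \eqref{rest}, $\Sigma_1\ge\sum'\tilde\mu(\xi_j^2)-(2-\Psi(a^2))$. This is at least $0.186-0.183$ if $a^2\le40$, and at least $0.1-0.067$ otherwise.

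Suppose that $a^2\le12.25$. The vector $(\xi_i^2)$ is majorized by $(\varrho-2,2,0,\dots,0)$, and $1-\RR_3\ge\varrho/(9+\varrho)$. If $\varrho\ge13$, we apply majorization to $\min(\mu_1,0.29)$, extended as a constant. This gives $\Sigma_1\ge0.186+0.29+0.531-1>0$. If $5\le\varrho\le13$, majorization and \eqref{rest} give $\Sigma_1\ge F_1+F_2$, where
\[
F_1=\mu_1(\varrho-2)+\frac{0.9\varrho}{9+\varrho}-0.814,\qquad F_2=\int_0^2e^{-\varrho/t^2}dt+2(\varrho-2)e^{-1-\varrho/2}.
\]
The function $F_1$ is concave and $F_2$ is decreasing. Their values are
\[
\begin{array}{c|ccccccccc}
\varrho&5&5.5&6&7&8&9&10&12&13\\\hline
10^3F_1&-234&-193&-161&-110&-74&-46&-24&9&22\\
10^3F_2&&265&231&170&123&87&61&29&0
\end{array}
\]
On each interval, the left value of $F_1$ plus the right value of $F_2$ is positive.
\end{proof}

We now pass to $1<s<2$. Put $\beta=s-1$, $\omega(t)=(1+t^2)\sech^2t$ and $\vartheta_\varrho(t)=\omega(t)(1+2t^2/\varrho)$. For $\varrho\ge3$, the function $\vartheta_\varrho$ decreases on $[7/4,\infty)$ and $\vartheta_\varrho(5)<0.1$. Set
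\[
d\mathfrak r_s=\big[1_{t>2}+(t^\beta-1)(1-\vartheta_3(t))1_{t>5}\big]dt .
\]

\begin{lemma}\label{all}
If $1\le s<2$, then $\displaystyle\Sigma_s:=\int_0^\infty\Lambda_t\,t^\beta dt+\int(T_t-C_t)\,d\mathfrak r_s+0.9\,(T'-C_3)\ge c_0S$.
\end{lemma}

\begin{proof}
The function $\chi(t)=(t^\beta-1)/\log t$ is nonnegative and nondecreasing. So is $t^4C_t$, whose limit at infinity is $\sigma_2$. Moreover
\begin{equation}\label{extra}
0.9\int_5^\infty T_t\log t\,dt\ge0.345\,e^{-0.484\varrho}\sigma_2,\qquad0.9\int_5^\infty C_t\log t\,dt\le0.005\,\sigma_2 .
\end{equation}

\textbf{Step 1: $\varrho\le3$.} A direct computation gives
\[
\frac{\Lambda_t}{\RR_t\sech^2t}=1+\sinh^2t\sum_{k\ge2}(k-1)\sigma_kt^{-2k}-\sum_i\sin^2\xi_i\prod_{j\ne i}(1+\xi_j^2/t^2).
\]
The positive powers of $t$ have nonnegative coefficients. We use $\sin^2\xi_i\ge\xi_i^2-\xi_i^4/3$ and $(k+1)\sigma_{k+1}\le3\sigma_k$. For $k\ge1$, the coefficient of $t^{-2k}$ is then at most
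\[
-(1-\varrho/3)\sigma_{k+1}-\big(\tfrac13-3(\sinh^21-\tfrac43)\big)\sigma_{k+2}\le0 .
\]
So the quotient is nondecreasing in $t$. Put $\Lambda^1=\int\Lambda_t\,dt$. Chebyshev's integral inequality gives $\int\Lambda_tt^\beta dt\ge\langle t^\beta\rangle\Lambda^1$, where $\langle\cdot\rangle$ is the mean for the weight $\RR_t\sech^2t$. Since $\RR_te^{3/t^2}$ decreases, $\langle t\rangle$ is at most the mean for the weight $e^{-3/t^2}\sech^2t$, which is $1.84\ldots$ Therefore $\langle t^\beta\rangle-1\le0.62\chi(5)$.

For $t\ge5$ we have $T_t\ge C_t$. If $\Lambda^1\ge0$, it follows that $\Sigma_s\ge N\ge c_0\sigma_2$, with $N$ as in \eqref{N}.

Now let $\Lambda^1<0$, and put $v=e^{-\varrho/4}$. We proved that $\Lambda^1+N\ge c_0\sigma_2$, so
\[
|\Lambda^1|\le N\le(0.368v^2+0.142v-0.037)\sigma_2 .
\]
By \eqref{extra},
\[
\Sigma_s\ge\Lambda^1+N+\chi(5)\sigma_2\big[0.345v^2-0.005-0.62(0.368v^2+0.142v-0.037)\big].
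\]
The bracket has negative discriminant and is therefore positive.

\textbf{Step 2: $\varrho\ge3$.} We show that $\Sigma_s\ge\Sigma_1$. By \eqref{largest},
\[
\Lambda_t=\RR_t\cos^2a\sech^2t+\sum\nolimits'\lambda_t(\xi_j)-(1-\cos^2a\sech^2t)D_t .
\]
We integrate against $t^\beta-1\ge\beta\log t$. The quotient $\RR_t/R_t(\sqrt3)$ is nondecreasing in $t$, and so is
\[
\frac{\lambda_t(\xi_j)}{t^2\sech^2t}=\frac{\xi_j^2t^{-2}\sinh^2t-\sin^2\xi_j}{t^2+\xi_j^2}.
\]
Furthermore,
\[
\int_0^\infty R_t(\sqrt3)\sech^2t\log t\,dt>0.01,\qquad\int_0^{7/4}t^2\sech^2t\log t\,dt>0.01 .
\]
So the first term of $\Lambda_t$ contributes a nonnegative amount, and so does the second on $(0,7/4)$. The same is clear for the third on $(0,1)$.

On $(7/4,\infty)$ we use $\sum'\lambda_t(\xi_j)\ge(1-\omega)(C_t+D_t)$, which follows from $\sin^2\xi_j\le\xi_j^2$. With the last bound in \eqref{largest} and with \eqref{extra}, we obtain
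\[
\Sigma_s-\Sigma_1\ge\int_1^5(t^\beta-1)\psi(t)C_t\,dt+0.345\,\chi(5)e^{-0.484\varrho}\sigma_2 .
\]
Here $\psi=-2t^2/\varrho$ on $(1,7/4)$ and $\psi=1-\vartheta_\varrho$ on $(7/4,5)$. The function $\psi$ changes sign once, from negative to positive, while $\chi(t)t^4C_t$ is nondecreasing. So the integral is at least
\[
\chi(5)\sigma_2\min\Big(0,\int_1^5\psi(t)\frac{\log t}{t^4}\,dt\Big)\ge\chi(5)\sigma_2\min\Big(0,\ 0.038-\frac{0.33}\varrho\Big).
\]
This suffices, since $\varrho(0.038+0.345e^{-0.484\varrho})\ge0.34$ for $\varrho\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{symbol}]
Let $\Lambda^T=\int(\Lambda_t-1_{t>T}C_t)\,d\nu\le\Lambda$, and note that
\[
\Lambda_t-C_t=\phi_t(a)-\sum\nolimits'\big(\sech^2t-\phi_t(\xi_j)\big).
\]
For fixed $T$ we have $\Lambda^T\to E>0$ as $\xi\to0$, uniformly in $\ell\ge1$ and locally uniformly in $s$. It is therefore enough to consider $a\ge a_0$ for a small $a_0>0$. There $S$ is comparable to $\min(b^2,1)$.

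Let $1\le s<2$. Take $m_0=0.9$, and let $\mathfrak r$ be the restriction of $\mathfrak r_s$ to $[2,T]$. The measure $t^\beta dt-d\mathfrak r_s$ has an exponentially decaying density. So, for $T$ large and $\epsilon$ small, Lemma \ref{all} gives the required inequality for $\Lambda^T$ when $d\nu=t^{s-1}dt$.

By \eqref{largest}, $\Lambda^T=\phi(a)+\int\Xi_t\,d\nu$ with $|\Xi_t|\le C(T,a_0)e^{-t}S$. Now replace $t^{s-1}$ by $t^{s'-1}e^{-t/\ell}$. As $s'\to s$ and $\ell\to\infty$, the term $\phi(a)$ changes by a factor that tends to $1$ uniformly in $a$. The other terms of the inequality are $O(S)$, and they change by a vanishing multiple of $S$. Hence the inequality persists. This covers $1\le s<2$, and also an interval $1-\delta<s<1$.

Let $s\ge2$. For $T$ large, \eqref{largest} gives
\[
\Lambda^T\ge c_0\min(b^2,1)-C(T)a^{-2}\min(b^2,1).
\]
Thus $\Lambda^T\ge c_0S$ outside a fixed annulus, and $\Lambda^T\ge-CS$ inside it. Take $m_0=0$, $\epsilon=1$ and $d\mathfrak r=\frac12t^{s-1}1_{T<t<T_1}dt$. Then $\mathfrak r\le\nu$ for $\ell$ large. Since $\int^\infty t^{s-3}dt=\infty$, we can choose $T_1$ so that $\int e^{-\varrho}T_t\,d\mathfrak r\ge(C+1)S$ on the annulus.
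\end{proof}

\section{Proof of Theorem \ref{counter}}

Let $0<s<1$ and $d\nu_0=t^{s-1}dt$. We saw after Lemma \ref{lower} that $e$ is the rescaled value of $C^*_{J,\eps}$. By Lemmas \ref{profile} and \ref{levels}, as $J\to\infty$ and $\eps\to0$,
\[
e\to e_0=-\frac14\int\sech^2t\,d\nu_0,\qquad\gamma\to\gamma_0=\frac12\int\Big(\frac{\tanh t}t-\sech^2t\Big)d\nu_0 .
\]
We shall find a periodic union $F$ of rectangles in the plane, with period in $4\mathbb N$, such that
\begin{equation}\label{goal}
\E_0(F):=\gamma_0\operatorname{Per}(F)-\frac14\int\big(1-\langle\RR_t\rangle\big)\,d\nu_0<e_0 .
\end{equation}
Here $\operatorname{Per}$ is the perimeter per unit area and $\langle f\rangle=4Q[f]$ for $u=1_F$. This is enough. Indeed, extend $F$ trivially in the other variables, take the Modica--Mortola recovery sequence (\cite{MM}; see \cite[Section 2]{DKR} for the $1$-norm), and apply Fatou's lemma to $Q[m]$.

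Let $N$ be even, and define $F$ by
\[
2\cdot1_F(x)-1=(-1)^{n}(-1)^{\lfloor(x_1-n)/N\rfloor},\qquad n=\lfloor x_2/2\rfloor .
\]
These are horizontal stripes of optimal width whose phase is reversed across widely spaced staircases. The period is $4N$ and $\operatorname{Per}(F)=\frac12+\frac1{2N}$.

Through the kernel $\frac t2e^{-t|x_2|}$, two rows whose indices differ by $n\ne0$ interact with weight $\rho_n=t^{-1}e^{-2t|n|}\sinh^2t$. Including the weight $\rho_0$ of a row with itself, $\sum_n(-1)^n\rho_n=1-t^{-1}\tanh t$. If $X$ has density $\frac12e^{-|x|}$, then
\[
1-\langle\RR_t\rangle=\frac{\tanh t}t+\frac{\Delta_N(t)}N,\qquad\Delta_N(t)=2\sum_n(-1)^n\rho_n\,\mathbb E\dist(n+X/t,2N\mathbb Z).
\]
Hence $4N(\E_0(F)-e_0)=2\gamma_0-\int\Delta_N\,d\nu_0$.

Since $\RR_t\le R_t(\xi_2)$, the value of $\Delta_N$ can only decrease if $X$ is replaced by $0$. This gives
\[
\Delta_N(t)\ge-t^{-1}\tanh^2t\,\tanh(Nt)\ge-t^{-1}\tanh^2t,
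\]
and the right side is $\nu_0$-integrable. Using $\mathbb E|n+X/t|=|n|+e^{-t|n|}/t$, we find
\[
\lim_{N\to\infty}\Delta_N(t)=\Delta(t):=-\frac{\tanh^2t}t+\frac{2(t-\tanh t)}{t^2}+\frac{2\sinh^2t}{t^2}\Big(\tanh\frac{3t}2-\tanh t\Big).
\]
By Fatou's lemma, \eqref{goal} holds for large $N$ provided that
\[
\Theta(s):=\int_0^\infty\Big(\frac{\tanh t}t-\sech^2t-\Delta(t)\Big)t^{s-1}dt<0 .
\]

The bracket is $O(\min(t,1/t))$, so $\Theta$ is continuous at $s=0$. At $s=0$ the first two terms give $-\int_0^\infty(t^{-1}\tanh t)'\,dt=1$. The first two terms of $\Delta$ cancel after an integration by parts. The residues at the poles of the two hyperbolic tangents give
\[
\int_0^\infty\frac{\sinh^2t}{t^3}\Big(\tanh\frac{3t}2-\tanh t\Big)dt=\frac1{\pi^2}\sum_{n\ge1\ \rm odd}\frac{18\sin^2(\pi n/3)-8}{n^3}=\frac{35\,\zeta(3)}{8\pi^2}.
\]
Therefore
\[
\Theta(0)=1-\frac{35\,\zeta(3)}{4\pi^2}=-0.065\ldots<0 ,
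\]
and the theorem follows with $k=N$. \qed

\begin{thebibliography}{99}
\bibitem{CE} H. Cohn and N. Elkies, New upper bounds on sphere packings I, \emph{Ann. of Math.} 157 (2003), 689--714.
\bibitem{DKR} S. Daneri, A. Kerschbaum and E. Runa, One-dimensionality of the minimizers for a diffuse interface generalized antiferromagnetic model in general dimension, arXiv:1907.06419.
\bibitem{DR19} S. Daneri and E. Runa, Exact periodic stripes for minimizers of a local/nonlocal interaction functional in general dimension, arXiv:1702.07334.
\bibitem{DR21} S. Daneri and E. Runa, One-dimensionality of the minimizers in the large volume limit for a diffuse interface attractive/repulsive model in general dimension, arXiv:2104.01676.
\bibitem{DR24} S. Daneri and E. Runa, A rigorous approach to pattern formation for isotropic isoperimetric problems with competing nonlocal interactions, arXiv:2406.13773.
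\bibitem{DL} M. Deza and M. Laurent, \emph{Geometry of Cuts and Metrics}, Springer, 1997.
\bibitem{GLL} A. Giuliani, J. L. Lebowitz and E. H. Lieb, Periodic minimizers in 1D local mean field theory, arXiv:0712.2330.
\bibitem{GLL11} A. Giuliani, J. L. Lebowitz and E. H. Lieb, Checkerboards, stripes and corner energies in spin models with competing interactions, arXiv:1106.0922.
\bibitem{GS} A. Giuliani and R. Seiringer, Periodic striped ground states in Ising models with competing interactions, \emph{Comm. Math. Phys.} 347 (2016), 983--1007.
\bibitem{GR} M. Goldman and E. Runa, On the optimality of stripes in a variational model with non-local interactions, arXiv:1611.07228.
\bibitem{Ker} A. Kerschbaum, Striped patterns for generalized antiferromagnetic functionals with power law kernels of exponent smaller than $d+2$, arXiv:2101.02992.
\bibitem{MM} L. Modica and S. Mortola, Un esempio di $\Gamma$-convergenza, \emph{Boll. Un. Mat. Ital. B} 14 (1977), 285--299.
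\bibitem{Reg1} D. Reggiani, Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies, arXiv:2610.08485.
\bibitem{Reg2} D. Reggiani, A calibration approach to lamellar minimizers of the Ohta--Kawasaki and Yukawa energies, arXiv:2612.39434.
\end{thebibliography}

\end{document}
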